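\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}
\title{Exts and the Vertex Algebra of a Surface}
\author{Claude}
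\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cohomology of the moduli of rank one sheaves on a surface is the
state space of a lattice vertex algebra. We construct the whole
conformal vertex algebra geometrically. Every genus zero correlation
function, in arbitrary local coordinates, is obtained in the middle
degree from characteristic classes of Ext complexes on a product of
Hilbert schemes.
\end{abstract}

\section{Introduction}

\subsection{}

Let $S$ be a connected nonsingular complex projective surface with
canonical class $K$, and let $S^{[n]}$ be its Hilbert scheme of $n$
points. Nakajima \cite{Nak1} and Grojnowski \cite{Groj} identified
$\cF=\bigoplus_n H^*(S^{[n]},\Q)$ with a Fock space. Twisting ideal
sheaves by line bundles enlarges it to
$$
V=\bigoplus_{\beta}\cF\,e^\beta\,,\qquad \beta\in H^2(S,\Z)/\textup{torsion}\,,
$$
which underlies a lattice vertex algebra. The problem of finding the
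geometric meaning of this structure goes back to Chapter 9 of
\cite{Nak2}.

Several individual fields are understood. The Heisenberg fields are
Nakajima's correspondences, and the Virasoro field was found by Lehn
\cite{L}. Carlsson and Okounkov \cite{CO} obtained exponential fields
from the top Chern class of an Ext complex, and asked why geometry
produces a vertex operator. In this paper we obtain all fields and all
their products from Ext complexes.

\subsection{}

Let $\fq_n(\gamma)$, for $n>0$ and $\gamma\in H^*(S,\Q)$, be Nakajima's
operator that adds length $n$ at a single point weighted by $\gamma$. A
dagger denotes the adjoint for the Poincar\'e pairing. We set
$$
\langle\gamma,\gamma'\rangle=-\int_S\gamma\gamma'\,,\qquad
a_{-n}=(-1)^{n-1}\fq_n\,,\qquad a_n=-\fq_n^\dagger\,,
$$
and let $a_0(\gamma)$ act on $\cF e^\beta$ by $\langle\gamma,\beta\rangle$.
Nakajima's relations become
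$$
[a_n(\gamma),a_m(\gamma')]=n\,\delta_{n,-m}\,\langle\gamma,\gamma'\rangle\,.
$$
The Koszul sign rule applies to odd cohomology throughout. We write
$\ba_n$ for the even $H^*(S)$-valued operator with
$\int_S\ba_n\gamma=a_n(\gamma)$. In particular, $\ba_0=-\beta$.

The fields of $V$ are defined by
\begin{align*}
Y(e^\beta,z)&=e^\beta z^{a_0(\beta)}
\exp\Big(\sum_{n>0}\frac{z^n}{n}a_{-n}(\beta)\Big)
\exp\Big(-\sum_{n>0}\frac{z^{-n}}{n}a_{n}(\beta)\Big)\,,\\
Y(a_{-k}(\gamma)u,z)&=\;:\!\Big(\frac{\partial_z^{k-1}}{(k-1)!}
\sum_n a_n(\gamma)z^{-n-1}\Big)Y(u,z)\!:\,,
\end{align*}
see \cite{Kac}. We multiply the $e^\beta$ as in the group algebra. The
usual sign twist, which makes $V$ a vertex superalgebra, plays no role
below.

\subsection{}

We use the conformal structure
\begin{equation}\label{Vir}
L_n=-\frac12\sum_{i+j=n}\int_S:\!\ba_i\ba_j\!:+\frac{n+1}{2}\,a_n(K)\,,
\end{equation}
of central charge $e(S)+3K^2$. For a power series $h=\sum h_nx^n$ put
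$\ba[h]=\sum h_n\ba_n$. If $n>0$, then $\ad L_n$ acts on these operators
as the vector field $-x^{n+1}\partial_x$ acts on $h$. So for each formal
coordinate $w(x)=x+O(x^2)$ there is a unique operator
$\rho(w)=\exp\big(\sum_{n>0}c_nL_n\big)$ such that
\begin{equation}\label{rho}
\rho(w)\,\ba[h]\,\rho(w)^{-1}=\ba[h\circ w]\,.
\end{equation}

The correlation function of $u_1,\dots,u_r\in V$, inserted at points
$z_i$ with local coordinates $w_i(z-z_i)$, is
\begin{equation}\label{corr}
\big\langle0\big|\,Y\big(\rho(w_1)u_1,z_1\big)\cdots
Y\big(\rho(w_r)u_r,z_r\big)\,\big|0\big\rangle\,.
\end{equation}
Here $\langle0|$ takes the component in $H^*(S^{[0]})=\Q$, whatever the
value of $\beta$. For the description of a conformal vertex algebra by
these functions, see \cite{Huang}.

\subsection{}

We now define the geometric side. Fix $\beta_1,\dots,\beta_r$ and line
bundles $\cL_i$ with $c_1(\cL_i)=\beta_i$. Let $\cI_i$ be the $i$th
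universal ideal sheaf on $S^{[n_1]}\times\dots\times S^{[n_r]}\times S$,
and let $p$ be the projection along $S$. Put
$\chi(A,B)=p_*(A^\vee\otimes B)$, the alternating sum of the relative
$\Ext$ sheaves. If the $\cL_i$ are not algebraic, this is taken in
topological $K$-theory. We set
$$
F_i=\cI_i\otimes\cL_i-\cO\,,\qquad \sE_{ij}=\chi(F_i,F_j)\,,\qquad
\sN_i=-\chi(F_i,\cO)\,.
$$
The rank of $\sE_{ij}$ is $\langle\beta_i,\beta_j\rangle$, and the rank
of $\sN_i$ is the eigenvalue $n_i-\frac12\beta_i(\beta_i+K)$ of $L_0$.
By Serre duality,
\begin{equation}\label{Serre}
\sN_i=\big((K\otimes\cL_i)^{[n_i]}\big)^\vee+\textup{a trivial class}\,,
\end{equation}
where $M^{[n]}$ is the tautological bundle of a line bundle $M$.

For an invertible power series $f$, let $f(\sE)$ be the multiplicative
class of $\sE$. For $f(t)=z+t$ this is
$e_z(\sE)=\sum_k z^{\rk\sE-k}c_k(\sE)$. Define
\begin{equation}\label{Omega}
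\Omega=\sum_{n_1,\dots,n_r}\ \prod_{i<j}e_{z_i-z_j}(\sE_{ij})\,
\prod_i f_i(\sN_i)\,,\qquad f_i(x)=\frac{x}{w_i(x)}\,.
\end{equation}
Thus a local coordinate enters through its Hirzebruch class.

Let $y_i(X)=\sum_n y_{i,n}X^n$ be the inverse of $w_i$ under composition,
and put
\begin{equation}\label{reduced}
\overline\Omega=\bigotimes_i
\exp\Big(-\sum_{n>0}\frac{y_{i,n}}{n}\,\fq_n(1)\Big)\cdot\Omega\,.
\end{equation}
For $w_i=x$ the operator is $e^{-\fq_1(1)}$, an inclusion--exclusion over
freely moving points.

\subsection{}

The middle degree on $\prod S^{[n_i]}$ is $2\sum n_i$. Our main result is
the following.

\begin{Theorem}\label{t_main}
The class $\overline\Omega$ vanishes below the middle degree. Its
component $\overline\Omega_{\mathrm{mid}}$ in the middle degree satisfies
$$
\int\overline\Omega_{\mathrm{mid}}\cup(u_1\otimes\dots\otimes u_r)=
\big\langle0\big|\,Y\big(\rho(w_1)u_1,z_1\big)\cdots
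Y\big(\rho(w_r)u_r,z_r\big)\,\big|0\big\rangle
$$
for all $u_i\in\cF e^{\beta_i}$.
\end{Theorem}

Let $V'\subset V$ be generated from the $e^\beta$ by the $a_{-k}(\gamma)$
with $\gamma\in H^2(S)$. This is the vertex algebra of the lattice
$H^2(S,\Z)/\textup{torsion}$. Its elements lie in the middle degree and
are killed by all $\fq_n(1)^\dagger$, so neither \eqref{reduced} nor the
truncation is needed.

\begin{Corollary}\label{c_lattice}
For $u_i\in V'\cap\cF e^{\beta_i}$, the correlation function
\eqref{corr} equals $\int\Omega\cup(u_1\otimes\dots\otimes u_r)$.
\end{Corollary}

\subsection{}

The map $Y$ itself is a composition of correspondences. Let
$\sm:\cF\otimes\cF\to\cF$ be given by the closure of the graph of disjoint
union, and extend it to $V$ by $e^\beta e^{\beta'}=e^{\beta+\beta'}$. Let
$S^{[k,l]}\subset S^{[k]}\times S^{[l]}$ be the closure of the set of pairs
$(Z,Z\sqcup Z')$. Define
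$$
\sR=\sum_{k\le l}\big[S^{[k,l]}\big]\,,\qquad
\sT(z)=\sum_{k\le l}z^{l-k}\,\big[S^{[k,l]}\big]\cap
c_{l-k}\big(\cL_1^{[l]}-\cL_1^{[k]}\big)\,,
$$
where $\sR$ acts from $S^{[l]}$ to $S^{[k]}$ and $\sT(z)$ acts in the
opposite direction. We will see that $\sR^{-1}$ is the same sum as $\sR$
with signs $(-1)^{l-k}$.

The \emph{excess} of a class in $H^d(S^{[n]})$ is $d/2-n$. It is additive
on products. We write $[A]_0$ for the part of an operator $A$ that
preserves the total excess.

\begin{Theorem}\label{t_Y}
For $u\in\cF e^{\beta_1}$ and $v\in\cF e^{\beta_2}$,
$$
Y(u,z)\,v=\sm\,\big(\sT(z)\otimes1\big)
\Big[(\sR\otimes\sR)\;e_z(\sE_{12})\;(\sR\otimes\sR)^{-1}\Big]_0(u\otimes v)\,.
$$
\end{Theorem}

Every factor on the right is given by integral classes.

\begin{Corollary}
For every $S$, the image of $\bigoplus H^*(S^{[n]},\Z)\,e^\beta$ in $V$ is
closed under all coefficients of $Y$.
\end{Corollary}

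\subsection{}

The idea of building a vertex algebra from Chern classes of Ext complexes
is due to Joyce \cite{Joyce}. His algebra is the homology of the stack of
all complexes, which is a larger space than $V$. It was related to lattice
algebras by Gross \cite{Gross}, and its conformal elements were studied by
Bojko, Lim, and Moreira \cite{BLM}. Our results carry this idea to the
Hilbert schemes themselves and match it with Nakajima's operators.

The main input is Lehn's formula \eqref{Lehn}. Lemma \ref{l_comm} and the
leading term in Lemma \ref{l_ch} are due to Li, Qin, and Wang \cite{LQW};
we include proofs to fix the signs. Lagrange inversion appears for
multiplicative classes of a single Hilbert scheme in the work of
Boissi\`ere and Nieper-Wi\ss kirchen \cite{BNW}. Integral operators on
$\cF$ were studied by Qin and Wang \cite{QW}.

The results here are structural, and they fall short of the harder open
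problems in the subject. They concern rank one and do not compute
$\overline\Omega$ above the middle degree. In particular, they do not
settle the positivity conjectures for Chern numbers of Hilbert schemes or
for structure constants of Jack polynomials.

\section{Applications}

\subsection{Other multiplicative classes}

\subsubsection{}

For an invertible series $\phi(t)$, write
$$
\log\frac{\phi(x-x')}{\phi(0)}=\sum_{k+l>0}c_{kl}\,x^kx'^{\,l}\,.
$$
Define an operator on $\bigotimes\cF e^{\beta_i}$ by
\begin{equation}\label{defC}
\sC_{ij}(\phi)=\phi(0)^{\langle\beta_i,\beta_j\rangle}
\exp\Big(-\sum_{k+l>0}c_{kl}\int_S\ba_k^{(i)}\ba_l^{(j)}\Big)\,,
\end{equation}
where the superscript is the tensor factor. With $\phi_{ij}=z_i-z_j+t$,
Wick's theorem \cite{Kac} reads
\begin{multline}\label{Wick}
Y(u_1,z_1)\cdots Y(u_r,z_r)\,|0\rangle\\
=\mathrm{mult}\,\Big(\bigotimes_i e^{z_iL_{-1}}\Big)
\prod_{i<j}\sC_{ij}(\phi_{ij})\,(u_1\otimes\dots\otimes u_r)\,.
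\end{multline}
Here $\mathrm{mult}$ multiplies polynomials in the creation operators and
the $e^\beta$.

\subsubsection{}

For a line bundle $M$ with $\mu=c_1(M)$ and for $n>0$, put
\begin{equation}\label{LM}
L_n^M=-\frac12\sum_{\substack{i+j=n\\ i,j\ne0}}\int_S\ba_i\ba_j
+a_n\Big(\mu+\frac{n-1}{2}K\Big)\,.
\end{equation}
The Heisenberg relations give, for $n,m>0$,
\begin{equation}\label{Witt}
[L^M_n,\ba_m]=-m\,\ba_{n+m}\,,\qquad [L_n^M,L_m^M]=(n-m)L^M_{n+m}\,.
\end{equation}
Define $\rho^M(w)$ by \eqref{rho}, with $L_n^M$ in place of $L_n$.

\begin{Theorem}\label{t_gen}
Let $\phi_{ij}$ be arbitrary invertible series and $M_i$ arbitrary line
bundles. Replace \eqref{Omega} by
$$
\Omega=\sum_{n_1,\dots,n_r}\ \prod_{i<j}\phi_{ij}(\sE_{ij})\,
\prod_if_i\Big(\big(M_i^{[n_i]}\big)^\vee\Big)\,,
$$
and define $\overline\Omega$ by \eqref{reduced}. Then $\overline\Omega$
vanishes below the middle degree, and pairing with
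$\overline\Omega_{\mathrm{mid}}$ is the linear form
\begin{equation}\label{gen}
\langle0|^{\otimes r}\,\prod_{i<j}\sC_{ij}(\phi_{ij})\,
\bigotimes_i\rho^{M_i}(w_i)\,.
\end{equation}
\end{Theorem}

If $\mu=K+\beta$, then $L_n^M=L_n$ on $\cF e^\beta$. So Theorem
\ref{t_main} follows from Theorem \ref{t_gen}, \eqref{Serre}, and
\eqref{Wick}.

\subsection{The Ext operator}

The class studied in \cite{CO} is
$$
\sE=\chi(\cO,\cL)-\chi(\cI_1,\cI_2\otimes\cL)
=-\sE_{12}+\big(K^{[n_1]}\big)^\vee+\cL^{[n_2]}\,,
$$
where $\cL_1=\cO$ and $\cL_2=\cL$. Put $\beta=c_1(\cL)$. It is shown there
that $c_i(\sE)=0$ for $i>n_1+n_2$. Given this vanishing, we recover the
formula for $c_{n_1+n_2}(\sE)$ without Jack polynomials.

The total Chern class of $\sE$ is the class $\Omega$ of Theorem
\ref{t_gen} for
$$
\phi_{12}=\frac1{1+t}\,,\quad M_1=K\,,\quad M_2=\cL\,,\quad
w_1=\frac{x}{1+x}\,,\quad w_2=\frac{x}{1-x}\,.
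$$
Since $\fq_n(1)$ lowers excess, the vanishing gives
$\overline\Omega_{\mathrm{mid}}=c_{n_1+n_2}(\sE)$.

The two coordinate changes are $\exp(L_1^K)$ and $\exp(-L_1^\cL)$. Move
them to the left in \eqref{gen}. By \eqref{rho}, this substitutes
$x=X/(1-X)$ and $x'=X'/(1+X')$ in $\log\phi_{12}(x-x')$, which becomes
$$
-\log(1+XX')+\log(1-X)+\log(1+X')\,.
$$
The first term contracts $a_{-n}(\gamma)$ with $a_{-n}(\gamma')$ to
$(-1)^{n-1}n\int\gamma\gamma'$, so it gives the Poincar\'e pairing of
$\cF$. The second gives $\exp\big(-\sum a_n(\beta)/n\big)$ on the first
factor. The third is trivial because $\beta_1=0$. Finally,
$$
\langle0|\exp(sL_1^M)=\langle0|\exp\Big(\sum_{n>0}\frac{s^n}{n}a_n(\mu)\Big)\,,
$$
as one checks by differentiating in $s$. Using
$a_n^\dagger=(-1)^na_{-n}$, we find that $c_{n_1+n_2}(\sE)$ acts by
$$
\exp\Big(\sum_{n>0}\frac{a_{-n}(\beta)}n\Big)
\exp\Big(-\sum_{n>0}\frac{a_n(\beta-K)}n\Big)\,.
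$$
This is Theorem 1 of \cite{CO}. The Ext operator is a two-point function
in which each local coordinate sends the other point to infinity.

\subsection{Exts between several ideal sheaves}

Suppose $K=0$. Up to a trivial class, we then have
$$
\chi(\cI_i\otimes\cL_i,\cI_j\otimes\cL_j)=\sE_{ij}-\sN_i-\sN_j^\vee\,.
$$
Put $P(z)=\prod_j(z-z_j)$ and $h_i=\rk\sN_i$. Collecting the factors that
contain $\sN_i$ gives the following.

\begin{Corollary}
On each product of Hilbert schemes,
$$
\prod_{i<j}e_{z_i-z_j}\big(\chi(\cI_i\otimes\cL_i,\cI_j\otimes\cL_j)\big)
=\Omega\,\prod_{i<j}(z_i-z_j)^{\chi(\cO_S)-h_i-h_j}\,,
$$
where $w_i(x)=P(z_i+x)/P'(z_i)$.
\end{Corollary}

By Corollary \ref{c_lattice}, the left side computes the correlation
functions of $V'$, up to the displayed factor, with the single polynomial
$P$ as the local coordinate at all of its roots.

\section{Proof of Theorems \ref{t_Y} and \ref{t_gen}}

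\subsection{}

An operator has excess $j$ if it raises the excess of every class by $j$.
Cup product with a class of degree $2j$ has excess $j$. The operator
$a_n(1)$ has excess $-1$, while $L_n^M$ and $\sC_{ij}$ have excess $0$. For
$H^*(S)$-valued operators we also count half the degree on $S$. Then
$\ba_n$ has excess $1$, and $\int_S$ lowers excess by $2$.

We write $A\sim B$ if $B$ is of a fixed excess $j$ and $A-B$ is a sum of
terms of excess greater than $j$. Such relations may be multiplied.

For $y=X+\sum_{n>1}y_nX^n$, put
$$
\sR_y=e^{-P_y}\,,\qquad P_y=\sum_{n>0}\frac{y_n}{n}\,a_n(1)\,.
$$
We write $\sR$ for $\sR_X=\exp\fq_1(1)^\dagger$. Section \ref{s_union}
shows that this agrees with the earlier definition. The unit of
$H^*(S^{[n]})$ is $\fq_1(1)^n|0\rangle/n!$, so
\begin{equation}\label{int}
\langle0|\,\sR=\sum_n\int_{S^{[n]}}\,.
\end{equation}
The proof consists in moving the factors of $\Omega$ past $\sR$.

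\subsection{}

Fix a line bundle $M$. Let $\fd$ be cup product with $c_1(M^{[n]})$, and
write $A'=[\fd,A]$. Lehn's theorem \cite{L} says that
\begin{equation}\label{Lehn}
a_n(1)'=-n\,L_n^M\quad(n>0)\,,\qquad
a_{-1}(1)'=L_{-1}\big|_{\cF e^\mu}\,.
\end{equation}
It is stated there for $M=\cO$. The general case follows because
$c_1(M^{[n]})-c_1(\cO^{[n]})$ is the sum of $\mu$ over the points of a
subscheme, whose commutator with $a_n(1)$ is $-n\,a_n(\mu)$. From
\eqref{Witt} we get
\begin{equation}\label{second}
[a_n(1)',a_m(\gamma)]=nm\,a_{n+m}(\gamma)\,,\qquad n,m>0\,.
\end{equation}

\begin{Lemma}\label{l_comm}
Let $\delta_n=\ad a_n(1)$. For $n_1,\dots,n_k>0$ with sum $s$,
$$
\delta_{n_1}\cdots\delta_{n_k}\,a_1(\gamma)^{(k)}
=(-1)^kk!\;n_1\cdots n_k\;a_{1+s}(\gamma)\,,
$$
where $A^{(k)}=(\ad\fd)^kA$. Consequently,
\begin{equation}\label{conj}
\sR_y\,\ba_1^{(k)}\,\sR_y^{-1}\sim\ba\big[X\,y(X)^k\big]\,.
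\end{equation}
\end{Lemma}

\begin{proof}
The case $k=0$ is clear. Let $A=a_1(\gamma)^{(k-1)}$. By induction,
$\delta_{n_1}\cdots\delta_{n_k}A=0$. Apply $\ad\fd$ to this equation. Move
each $\delta'_{n_j}=\ad a_{n_j}(1)'$ to the left, using
$\delta_m\delta_n'=\delta_n'\delta_m-mn\,\delta_{m+n}$. This gives
$$
\delta_{n_1}\cdots\delta_{n_k}A'=
-\sum_j\delta'_{n_j}\prod_{i\ne j}\delta_{n_i}A
+\sum_{i<j}n_in_j\,\delta_{n_i+n_j}\prod_{h\ne i,j}\delta_{n_h}A\,.
$$
Put $c=(-1)^{k-1}(k-1)!\,n_1\cdots n_k$. By induction and \eqref{second},
the right side is $a_{1+s}(\gamma)$ multiplied by
$$
-c\sum_j(1+s-n_j)+c\sum_{i<j}(n_i+n_j)=-ck\,.
$$
This proves the first formula. It follows that the series
$e^{-\ad P_y}\ba_1^{(k)}$ stops at its $k$th term. That term has the
lowest excess and equals $\ba[Xy^k]$.
\end{proof}

\subsection{}

The operator $-a_1(\gamma)$ is given by the correspondence $S^{[n,n+1]}$,
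weighted by $\sigma^*\gamma$, where $\sigma$ is the residual point. Over
this correspondence the universal subschemes fit in an exact sequence
\begin{equation}\label{seq}
0\to\ell\otimes\cO_{\mathrm{graph}(\sigma)}\to
\cO_{\cZ_{n+1}}\to\cO_{\cZ_n}\to0
\end{equation}
with a line bundle $\ell$, see \cite{L}. Hence
$M^{[n+1]}-M^{[n]}=\ell\otimes\sigma^*M$. Therefore $a_1(\gamma)^{(k)}$ is
obtained from $a_1(\gamma)$ by inserting
$\big(-c_1(\ell\otimes\sigma^*M)\big)^k$.

\begin{Lemma}\label{l_ch}
Let $F=\cI\otimes\cL-\cO$ with $c_1(\cL)=\beta$. As $H^*(S)$-valued
operators on $\cF e^\beta$,
$$
\sR\;\ch_{k+1}(F)\;\sR^{-1}\sim\frac{(-1)^{k+1}}{k!}\,\ba_k\,,\qquad k\ge0\,.
$$
\end{Lemma}

\begin{proof}
For $k=0$ both sides equal $\beta$. Take $M=\cO$, and let $g_j$ be the
component of $g=\ch(\cO_\cZ)\td(S)$ of degree $2j$. It vanishes for $j<2$.
By \eqref{seq} and Riemann--Roch,
$$
\delta_1\,g_{k+1}=\frac{(-1)^{k-1}}{(k-1)!}\,\ba_1^{(k-1)}\,,\qquad k\ge1\,.
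$$
Lemma \ref{l_comm} gives $\delta_1^kg_{k+1}=\ba_k$ and
$\delta_1^{k+1}g_{k+1}=0$. Thus
$$
\sR\,g_{k+1}\,\sR^{-1}=e^{-\delta_1}g_{k+1}\sim\frac{(-1)^k}{k!}\,\ba_k\,.
$$
Now $\ch(F)=e^\beta-1-e^\beta\td(S)^{-1}g$. So $\ch_{k+1}(F)$ differs from
$-g_{k+1}$ by $\beta^{k+1}/(k+1)!$ and by products of the $g_j$ with
classes of positive degree on $S$. After conjugation by $\sR$, all these
terms have excess at least $2$.
\end{proof}

Since $\ch_0(F_i)=0$, Riemann--Roch expresses $\ch_n(\sE_{ij})$ through the
integrals
$$
(-1)^{k+1}\int_S\ch_{k+1}(F_i)\,\ch_{l+1}(F_j)\,\td_d(S)\,,\qquad k+l+d=n\,,
$$
with $k,l\ge0$. Conjugate by $\sR^{\otimes r}$. By Lemma \ref{l_ch}, the
result has excess at least $d$. Keeping the terms with $d=0$, we obtain
$$
\sR^{\otimes r}\,\ch_n(\sE_{ij})\,(\sR^{\otimes r})^{-1}\sim
-\sum_{k+l=n}\frac{(-1)^l}{k!\,l!}\int_S\ba_k^{(i)}\ba_l^{(j)}\,.
$$
We have
$\phi(\sE)=\phi(0)^{\rk\sE}\exp\sum_{n>0}(\log\phi)^{(n)}(0)\ch_n(\sE)$.
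Comparison with \eqref{defC} gives
\begin{equation}\label{pair}
\sR^{\otimes r}\,\phi(\sE_{ij})\,(\sR^{\otimes r})^{-1}\sim\sC_{ij}(\phi)\,.
\end{equation}

\subsection{}

We turn to the local coordinates. Let $f=1+\sum_{k>0}f_kx^k$, and let
$D_f$ be cup product with $f\big((M^{[n]})^\vee\big)$.

\begin{Lemma}\label{l_coord}
Let $w=x/f(x)$, and let $y$ be its inverse under composition. Then
$$
\sR\,D_f\,\sR_y^{-1}\sim\rho^M(w)\,.
$$
\end{Lemma}

\begin{proof}
By \eqref{seq},
\begin{equation}\label{defB}
D_f^{-1}\,a_1(1)\,D_f=B\,,\qquad B=\sum_{k\ge0}f_k\,a_1(1)^{(k)}\,,
\end{equation}
where $f_0=1$. Hence $\sR D_f=D_f\,e^{-B}$. We first factor $e^{-B}$ and
then identify the factors.

An operator has \emph{level} $m$ if it removes $m$ points. Consider
possibly infinite sums of operators of positive level. Among them, let
$\fg_{-1}$ consist of the combinations of the $a_n(1)$, and $\fg_0$ of the
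combinations of the $L_n^M$. For $j>0$, let $\fg_j$ consist of those $A$ of
excess $j$ for which $[A,\fg_{-1}]\subset\fg_{j-1}$. Each $\fg_j$ is graded
by level.

We have $[\fg_i,\fg_j]\subset\fg_{i+j}$, with $\fg_{-2}=0$. For $i,j\le0$
this follows from the Heisenberg relations and \eqref{Witt}. For $i=-1$
and $j>0$ it is the definition. The other cases follow from the Jacobi
identity by induction on $i+j$.

Moreover, $\ad\fd$ maps $\fg_j$ into $\fg_{j+1}$. For $j=-1$ this is
\eqref{Lehn}. For $j\ge0$ it follows by induction from
$$
[A',a_n(1)]=[A,a_n(1)]'-[A,a_n(1)']\,.
$$
Thus $B$ lies in the Lie algebra $\fg=\prod_j\fg_j$. We can write
$$
e^{-B}=e^{A_+}\,e^{A_0}\,e^{-P}\,,\qquad
A_+\in\prod_{j>0}\fg_j\,,\quad A_0\in\fg_0\,,\quad P\in\fg_{-1}\,.
$$
Indeed, if this holds below level $m$, then the error at level $m$ lies in
$\fg$ by the Campbell--Hausdorff formula, and it can be distributed among
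the three exponents.

The level one part of $P$ is $a_1(1)$, so $P=P_{\tilde y}$ for some
$\tilde y=X+\cdots$. Also $e^{A_0}=\rho^M(\tilde w)$ for some
$\tilde w=x+\cdots$. Since $D_f\sim1$ and $e^{A_+}\sim1$, we get
$$
U:=\sR\,D_f\,\sR_{\tilde y}^{-1}\sim\rho^M(\tilde w)\,.
$$

It remains to find $\tilde y$ and $\tilde w$. Write $a[h]=\int_S\ba[h]$.
As $D_f$ commutes with $\fd$,
$$
U\,\big(\sR_{\tilde y}\,\fd\,\sR_{\tilde y}^{-1}\big)
=\big(\sR\,\fd\,\sR^{-1}\big)\,U\,.
$$
By \eqref{second},
$\sR_{\tilde y}\,\fd\,\sR_{\tilde y}^{-1}\sim\frac12a[\tilde y^2]$. The
$a_n(1)$ are linearly independent, so the terms of excess $-1$ give
$\tilde y(\tilde w(x))^2=x^2$, by \eqref{rho}. Therefore $\tilde y$ is the
inverse of $\tilde w$.

Next, \eqref{defB} gives
$$
a_1(1)\,U=U\,\big(\sR_{\tilde y}\,B\,\sR_{\tilde y}^{-1}\big)\,,
$$
and $\sR_{\tilde y}B\sR_{\tilde y}^{-1}\sim a[Xf(\tilde y(X))]$ by
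\eqref{conj}. The terms of excess $-1$ now give $x=\tilde w(x)f(x)$. Hence
$\tilde w=w$ and $\tilde y=y$.
\end{proof}

\subsection{}

The operator in \eqref{reduced} is adjoint to $\bigotimes\sR_{y_i}^{-1}$.
By \eqref{int}, pairing with $\overline\Omega$ is therefore the linear form
$$
\langle0|^{\otimes r}\,
\prod_{i<j}\Big(\sR^{\otimes r}\phi_{ij}(\sE_{ij})(\sR^{\otimes r})^{-1}\Big)\,
\bigotimes_i\big(\sR\,D_{f_i}\sR_{y_i}^{-1}\big)\,.
$$
By \eqref{pair} and Lemma \ref{l_coord}, the operator to the right of the
vacuum has no terms of negative excess. Its term of excess $0$ is the
operator in \eqref{gen}.

The vacuum has excess $0$. So this form vanishes on classes of positive
excess and agrees with \eqref{gen} on classes of excess $0$. The form
\eqref{gen} vanishes on all other homogeneous classes. Poincar\'e duality
pairs excess $j$ with excess $-j$, and Theorem \ref{t_gen} follows.

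\subsection{}\label{s_union}

For Theorem \ref{t_Y}, we must identify the three correspondences. We
first check that $\sm=\mathrm{mult}$, as in \cite{Groj}. Since
$\sm(|0\rangle\otimes v)=v$, it is enough to show that
$$
\sm\,(\fq_n\otimes1)=\fq_n\,\sm\,.
$$
Both sides are cycles of dimension $2(k+l)+n+1$ in
$S^{[k]}\times S^{[l]}\times S\times S^{[k+l+n]}$. They are supported on
the locus where $[Z_3]=[Z_1]+[Z_2]+n[x]$ as zero-cycles.

Stratify this locus by multiplicities, and recall that the subschemes of
length $m>0$ supported at a given point form a variety of dimension $m-1$.
Let a point of the support have multiplicities $b,c$ in $Z_1,Z_2$. If it
differs from $x$, it contributes at most $2(b+c)$ to the dimension, with
equality only for $bc=0$. The point $x$ contributes at most
$2(b+c)+n+1$, with equality only for $b=c=0$. So the two cycles may be
compared on the open set where $Z_1$, $Z_2$, and $x$ are pairwise
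disjoint. There they agree by definition.

It follows that $S^{[k,l]}$, acting from $S^{[k]}$ to $S^{[l]}$, is
multiplication by the unit of $H^*(S^{[l-k]})$, that is,
$\fq_1(1)^{l-k}/(l-k)!$. This identifies the two definitions of $\sR$ and
gives the formula for $\sR^{-1}$.

Finally, take $M=\cL_1$, and let $D$ be cup product with the total Chern
class of $M^{[n]}$. By \eqref{seq} and \eqref{Lehn},
$D\,\fq_1(1)\,D^{-1}=\fq_1(1)+L_{-1}$ on $\cF e^{\beta_1}$. The two terms
have excess $-1$ and $0$, so
$$
\sT(z)=\big[D\,e^{z\fq_1(1)}D^{-1}\big]_0=e^{zL_{-1}}\,.
$$
By \eqref{pair}, the bracket in Theorem \ref{t_Y} equals $\sC_{12}(z+t)$.
The theorem is now formula \eqref{Wick} with $r=2$, $z_1=z$, and $z_2=0$.
\qed

\end{document}
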